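\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dec}{\mathcal I^{\geq}}
\newcommand{\Decstr}{\mathcal I^{>}}
\newcommand{\Psc}{\mathcal R^{>}}
\newcommand{\maC}{\mathcal C}
\newcommand{\rh}{\rho^{(2)}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title[Dominant energy condition in dimension four]{Dominant energy condition and positive scalar curvature in dimension four}
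\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold. The space of initial data sets on $M$ that strictly satisfy the dominant energy condition has a component $C_+$ of expanding data and a component $C_-$ of contracting data. If $M$ admits positive scalar curvature, then $C_+=C_-$. We show that the converse is false: there are closed $4$-manifolds with $C_+=C_-$ that are not even homotopy equivalent to a closed manifold of non-negative scalar curvature. The main tool is a homotopy invariant obstruction to positive scalar curvature in dimension four, built from minimal hypersurfaces and $L^2$-signatures. It also shows that the number of stabilizations needed to reach positive scalar curvature can be finite but arbitrarily large. In the opposite direction, we prove that $C_+\neq C_-$ for every closed oriented $4$-manifold with $b^+\geq2$ and a non-zero Seiberg--Witten invariant. Hence the space of initial data sets detects exotic smooth structures.
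\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation for comparing expanding and contracting data}
A spacelike hypersurface $M$ of a time-oriented Lorentzian manifold inherits a Riemannian metric $g$ and a second fundamental form $K$. The dominant energy condition (DEC) imposes an inequality $\rho\geq|j|$ on the pair $(g,K)$. For $K=0$ it says that the scalar curvature is non-negative. One would like to know how much of the theory of positive scalar curvature (psc) survives when $K$ is arbitrary.

Gl\"ockle \cite{G1} and Ammann--Gl\"ockle \cite{AG} study this through the space $\Dec(M)$ of DEC initial data sets on a closed manifold $M$ and its strict version $\Decstr(M)$. They map the suspension of the space $\Psc(M)$ of psc metrics into $\Decstr(M)$, and they prove by index theory that many homotopy classes survive. Gicquaud and Gl\"ockle \cite{GG} have since realized such classes by vacuum data.

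The most basic instance concerns path components. For a large constant $\tau>0$, the pairs $(g,\tau g)$ and $(g,-\tau g)$ lie in components $C_+$ and $C_-$ of $\Decstr(M)$, which model a universe near a big bang and near a big crunch. If $M$ admits a psc metric, then $C_+=C_-$. On the other hand, $C_+\neq C_-$ for spin manifolds that have non-zero $\alpha$-index \cite{G1,AG} or are enlargeable \cite{G2}. For simply connected manifolds of dimension at least five, it follows that $C_+=C_-$ is equivalent to the existence of a psc metric \cite[Sec.~6.3]{AG}. Moreover, in every dimension a non-vacuous DEC spacetime that evolves from a big bang to a big crunch has psc Cauchy hypersurfaces, by Gerhardt's theorem \cite{Ge}, \cite[Sec.~6.4]{AG}. All of this suggests a positive answer to the following question.
\begin{quote}
\emph{Does $C_+=C_-$ imply that $M$ admits positive scalar curvature?}
\end{quote}
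A closely related question is raised in \cite[Sec.~1]{GG}: is the inclusion of the constant mean curvature (CMC) data into $\Dec(M)$ a weak homotopy equivalence? The same article points out that the gauge theoretic phenomena known for psc metrics in dimension four have remained open for initial data sets.

\subsection{Results of this article}
The answer to both questions is negative. Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{There are infinitely many closed oriented $4$-manifolds $M$ such that $C_+=C_-$, although no closed manifold homotopy equivalent to $M$ carries a metric of non-negative scalar curvature.}
\end{quote}
On these manifolds one can pass from contracting to expanding data within $\Decstr(M)$, but there is no DEC initial data set with $\tr K=0$ at all.

The proof rests on an asymmetry between the two problems. Suppose that $N$ and $N\#A$ admit psc metrics, and let $M$ be the connected sum of $N$ with $r$ copies of $A$. A path of initial data sets can switch the copies of $A$ from contraction to expansion one after the other, using the same summand $N$ each time (Proposition~\ref{prop:path}). A psc metric on $M$ has to deal with all copies at once. We therefore look for an obstruction that accumulates under connected sums and that can be paid for by extra topology.

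We define a homotopy invariant $\mu$ of $4$-manifolds that is superadditive under connected sums. In Theorem~\ref{thm:obstruction} we show that every closed connected oriented psc $4$-manifold $X$ satisfies
\[
\mu(X)\leq54\,\beta(X),\qquad \beta(X):=\chi(X)+2d(\pi_1X)-2,
\]
where $d$ denotes the minimal number of generators. We then construct manifolds $A$ with bounded $\beta$ and arbitrarily large $\mu$ that admit psc metrics after connected sum with sufficiently many copies of $S^2\times S^2$. As a by-product, the number of copies needed is unbounded, even up to homotopy equivalence (Corollary~\ref{cor:stab}).

Our second result is an obstruction to $C_+=C_-$ that does not come from index theory, see Theorem~\ref{thm:SW}:
\begin{quote}
\emph{If a closed oriented $4$-manifold with $b^+\geq2$ has a non-zero Seiberg--Witten invariant, then $C_+\neq C_-$.}
\end{quote}
In particular, there are homeomorphic simply connected $4$-manifolds of which exactly one satisfies $C_+=C_-$. Together, the two theorems show that in dimension four the condition $C_+=C_-$ is neither sufficient nor necessary for $M$ to be homeomorphic to a psc manifold.

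Let us indicate where the ingredients come from. Joining an expanding and a contracting region by a neck goes back to Bartnik \cite{Ba} and Chru\'sciel--Isenberg--Pollack \cite{CIP}. Data $K=\tau g$ with non-constant $\tau$ appear in \cite{G2}, and our profile for $\tau$ is the one familiar from Gromov's band estimates \cite{Gr}. Minimal hypersurfaces were combined with Perelman's classification to study psc $4$-manifolds in \cite{BLM}. The Euler characteristics of such manifolds are studied in \cite{MT}, and the role of stabilization in \cite{KS}. Bounding Betti numbers from below by $L^2$-signatures is a method from knot concordance \cite{COT,Cha}. The group constructions adapt the two-generator embedding of \cite{HNN} and the ``rope trick'' from the proof of Higman's embedding theorem \cite{Hi}. The proof of Theorem~\ref{thm:SW} combines the regularized Jang equation of Schoen and Yau \cite{SY2} with a variant of the usual neck stretching argument in Seiberg--Witten theory.

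\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:paths} we construct paths from $C_-$ to $C_+$. The obstruction is established in Section~\ref{sec:obstruction}, and Section~\ref{sec:examples} provides the examples and proves the main theorem. Section~\ref{sec:SW} treats Seiberg--Witten invariants and is independent of Sections~\ref{sec:paths} to~\ref{sec:examples}. Consequences for spacetimes are drawn in Section~\ref{sec:GR}.

\section{Notation and preliminaries}\label{sec:prelim}
Manifolds are smooth and groups are countable. Unless stated otherwise, a \emph{$4$-manifold} is closed, connected and oriented.

\subsection{Dominant energy condition}
An \emph{initial data set} on $M$ is a pair $(g,K)$ of a Riemannian metric and a symmetric $2$-tensor. We put
\[
2\rho=\scal^g+(\tr K)^2-|K|^2,\qquad j=\dv K-d\tr K .
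\]
The spaces $\Dec(M)$ and $\Decstr(M)$ are defined by $\rho\geq|j|$ and $\rho>|j|$, respectively, and carry the $C^\infty$-topology. If $\dim M=4$ and $K=\tau g$ with $\tau\in C^\infty(M)$, then $\rho>|j|$ reads
\begin{equation}\label{eq:dec}
\scal^g+12\tau^2>6|d\tau| .
\end{equation}
Any two pairs $(g,\tau g)\in\Decstr(M)$ with constant $\tau>0$ can be joined by first increasing $\tau$ and then interpolating the metrics. Their path component is $C_+$. The component $C_-$ is defined in the same way with $\tau<0$.

\subsection{Four-manifolds with positive scalar curvature}\label{subsec:psc}
The existence of a psc metric is preserved by surgeries of codimension at least three, and in particular by connected sums \cite{GL,SY1}. We also use two features of the construction in \cite{GL} at a finite set of points of a psc $4$-manifold $X$.
\begin{enumerate}[(G1)]
\item If the set is invariant under a finite group of isometries, then the complement of small balls around the points has an invariant psc metric of product form near the boundary. Indeed, the bending in \cite{GL} depends only on the distance to the set.
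\item The complement of finitely many disjoint discs in $X$ has a psc metric that equals the unit round cylinder $S^3\times[0,4]$ on prescribed collars. This follows from the round cylindrical ends obtained in \cite{GL} by rescaling and the disc theorem.
\end{enumerate}

\begin{theorem}[\cite{SY1,Pe}]\label{thm:minimal}
Let $X$ be a psc $4$-manifold and $0\neq\phi\in H^1(X;\ZZ)$. Then $\phi$ is Poincar\'e dual to a closed oriented embedded hypersurface all of whose components are connected sums of spherical space forms and copies of $S^1\times S^2$.
\end{theorem}
Here one takes an area minimizer and replaces multiplicities by parallel copies. The components admit psc metrics by \cite{SY1}, and \cite{Pe} classifies them.

\begin{theorem}[{\cite[Thm.~C]{Kr}}]\label{thm:kreck}
Let $X$ and $X'$ be $4$-manifolds with non-spin universal coverings and with fundamental groups identified with $\pi$. If they define the same class in $\Omega_4^{\mathrm{SO}}(B\pi)\cong\ZZ\oplus H_4(\pi;\ZZ)$, that is, if the signatures and the images of the fundamental classes agree, then $X\#k(S^2\times S^2)\cong X'\#k'(S^2\times S^2)$ for some $k,k'$.
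\end{theorem}

Recall that $\beta(X)=\chi(X)+2d(\pi_1X)-2$. This is a homotopy invariant with $\beta(S^2\times S^2)=2$ and
\begin{equation}\label{eq:beta}
\beta(X\#X')\leq\beta(X)+\beta(X').
\end{equation}

\subsection{\texorpdfstring{$L^2$}{L2}-signatures}
Let $\Lambda$ be a group. A compact oriented $4$-dimensional manifold $W$ with a map to $B\Lambda$ has an $L^2$-signature $\sign^{(2)}_\Lambda(W)\in\RR$. It is the von Neumann signature of the intersection form on $H_2(W;\mathcal N\Lambda)$. A closed oriented $3$-manifold $Y$ with a map to $B\Lambda$ has a Cheeger--Gromov invariant $\rh_\Lambda(Y)\in\RR$, which is additive under disjoint unions and odd under reversal of orientation. We use the following facts, see \cite{CG}, \cite[Sec.~5]{COT} and \cite{LS}.
\begin{enumerate}[(L1)]
\item $\sign^{(2)}_\Lambda(W)-\sign(W)=\rh_\Lambda(\partial W)$.
\item The invariant $\rh_\Lambda$ does not change if $\Lambda$ is embedded in a larger group. It vanishes for the trivial group.
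\item If $\Lambda$ is finite, then $|\Lambda|\sign^{(2)}_\Lambda(W)$ is the signature of the associated covering.
\end{enumerate}
Applying (L1) to $S^1\times D^3$ and to the trace of a connected sum, whose intersection forms vanish, we see that $\rh_\Lambda$ is zero on $S^1\times S^2$ and additive under connected sums.

\begin{lemma}\label{lem:bound}
Let $\hat X$ be a connected threefold covering of a $4$-manifold $X$, equipped with a map to $B\Lambda$. Every compact submanifold $W\subset\hat X$ of codimension zero satisfies $|\sign^{(2)}_\Lambda(W)|\leq3\beta(X)$.
\end{lemma}
\begin{proof}
Let $b_k$ be the von Neumann dimension of $H_k(\hat X;\mathcal N\Lambda)$, see \cite[Ch.~6]{Lu}. The intersection form of $W$ is given by the map $H_2(W;\mathcal N\Lambda)\to H_2(W,\partial W;\mathcal N\Lambda)$, which factors through $H_2(\hat X;\mathcal N\Lambda)$. Hence $|\sign^{(2)}_\Lambda(W)|\leq b_2$. Poincar\'e duality gives $b_2=\chi(\hat X)+2(b_1-b_0)$. A presentation complex for $\pi_1\hat X$ and Schreier's formula show that $b_1-b_0\leq d(\pi_1\hat X)-1\leq3(d(\pi_1X)-1)$.
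\end{proof}

\subsection{Results from group theory}
We use Bass--Serre theory \cite{Se} freely. The first of the following theorems is a version of the Kan--Thurston theorem. It is obtained by applying \cite[Thm.~A]{Le} to a complex and to the cone over it.

\begin{theorem}[\cite{Le}]\label{thm:KT}
For every finite connected simplicial complex $J$ there are finitely presented torsion-free groups $D\subset U$ such that $U$ is acyclic, and a map $BD\to J$ that induces an isomorphism on homology.
\end{theorem}

\begin{theorem}[{\cite[Thm.~3.9]{Ch}, see also \cite[Thm.~A.1]{BS}}]\label{thm:higman}
There is a finitely presented torsion-free group that contains every recursively presented torsion-free group.
\end{theorem}

\section{Paths of initial data sets on connected sums}\label{sec:paths}

\begin{proposition}\label{prop:path}
Let $N,A_1,\dots,A_r$ be $4$-manifolds such that $N$ and all $N\#A_i$ admit psc metrics. Then $C_+=C_-$ on $M=N\#A_1\#\cdots\#A_r$.
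\end{proposition}

\begin{proof}
Write $M=N^\circ\cup\bigcup_i(T_i\cup A_i^\circ)$, where $N^\circ$ and $A_i^\circ$ are complements of discs and the neck $T_i=S^3\times[0,4]$ joins $N^\circ$ to $A_i^\circ$. Then $M_i:=N^\circ\cup T_i\cup A_i^\circ$ is $N\#A_i$ with $r-1$ discs removed. By (G2) there is a metric $g_0$ on $M$ that is the unit round cylinder on every neck and has positive scalar curvature on $N^\circ$. Again by (G2), there are metrics $g_i$ that have positive scalar curvature on $M_i$ and agree with $g_0$ outside $M_i$. Choose $\vartheta_*\in(0,\pi/2)$ such that $\scal^g+6\tan^2\vartheta_*>0$ for all convex combinations $g$ of $g_0,\dots,g_r$.

Fix a smooth function $\zeta\colon[0,4]\to[0,1]$ that is $0$ near $0$ and $1$ near $4$, with $|\zeta'|\leq1/\pi$. For $x_0,\dots,x_r\in[-\vartheta_*,\vartheta_*]$ let $\vartheta$ be the function that equals $x_0$ on $N^\circ$, $x_i$ on $A_i^\circ$, and $(1-\zeta)x_0+\zeta x_i$ on $T_i$. Put $K=\tau g$ with $\tau=\tan\vartheta/\sqrt2$. Then \eqref{eq:dec} becomes
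\[
\scal^g+6\tan^2\vartheta>3\sqrt2\,(1+\tan^2\vartheta)\,|d\vartheta| .
\]
This holds on every neck on which $g$ is the unit round cylinder, since $\scal^g=6$ and $|d\vartheta|\leq1$ there. It also holds wherever $d\vartheta=0$ and either $\scal^g>0$ or $|\vartheta|=\vartheta_*$.

Start with $g=g_0$ and all $x_k=-\vartheta_*$, which is an element of $C_-$. For $i=1,\dots,r$ in turn, perform the following linear deformations.
\begin{enumerate}[(1)]
\item Deform $g_0$ to $g_i$. The metric changes only on $M_i$, where $\vartheta\equiv-\vartheta_*$.
\item Raise $x_0=x_i$ from $-\vartheta_*$ to $\vartheta_*$. On $M_i$ we have $d\vartheta=0$ and $\scal^g>0$.
\item Deform $g_i$ back to $g_0$. Now $\vartheta\equiv\vartheta_*$ on $M_i$.
\item If $i<r$, lower $x_0$ to $-\vartheta_*$. On $N^\circ$ we have $d\vartheta=0$ and $\scal^g>0$, and all necks are round.
\end{enumerate}
Throughout the $i$-th round, $T_k$ is round and $|x_k|=\vartheta_*$ for all $k\notin\{0,i\}$. So the path stays in $\Decstr(M)$. It ends with $\vartheta\equiv\vartheta_*$, hence in $C_+$.
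\end{proof}

\section{An obstruction to positive scalar curvature}\label{sec:obstruction}
A minimal hypersurface in a psc $4$-manifold splits into spherical space forms. In this section we describe a situation in which the homology class of the hypersurface forces many of these space forms to be present, and in which they are visible to $L^2$-signatures.

\subsection{A quotient of the complex projective plane}\label{subsec:block}
Let $\omega=e^{2\pi i/3}$. The matrix $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix commute up to a primitive third root of unity. They generate a group $E\cong(\ZZ/3)^2$ of isometries of $\CP^2$. Let $Z_1,\dots,Z_4$ be its subgroups of order three. A matrix representing a generator of $Z_k$ is conjugated to $\omega^{\pm1}$ times itself by one of the two matrices above. Hence $Z_k$ has exactly three fixed points, and $E/Z_k$ permutes them cyclically.

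Remove small balls around these twelve points and divide by the resulting free action of $E$. We obtain a manifold $V$ with $\pi_1V=E$. Its boundary consists of four lens spaces $L_k$ with $\pi_1L_k=Z_k$. Let $B$ be the double of $V$. It has signature zero, and it admits a psc metric by (G1).

The group $G:=\pi_1B$ is the fundamental group of a graph of groups with two vertex groups $E$, joined by four edges with groups $Z_1,\dots,Z_4$. Let $\phi_B\colon G\to\ZZ$ be the epimorphism that is Poincar\'e dual to $L_1$. There is a retraction $G\to E\to Z_1$, and $L_1$ generates $H_3(Z_1)$. Pulling back a suitable generator of $H^3(Z_1;\FF_3)$, we get a class $\kappa_B\in H^3(G;\FF_3)$ with
\begin{equation}\label{eq:kappaB}
\langle\phi_B\cup\kappa_B,[B]\rangle=1 .
\end{equation}

\begin{lemma}\label{lem:rho}
Let $Z$ be a group of order three. There is a generator $z_Z$ of $H_3(Z)\cong\ZZ/3$, natural under isomorphisms, such that every closed oriented $3$-manifold $S$ with a map to $BZ$ satisfies
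\[
9\rh_Z(S)\in\ZZ\qquad\text{and}\qquad[S]=9\rh_Z(S)\,z_Z\ \text{ in }H_3(Z).
\]
\end{lemma}
\begin{proof}
By (L1) and (L3), $\rh_Z$ induces a homomorphism from $\Omega^{\mathrm{SO}}_3(BZ)\cong H_3(Z)$ to $\RR/\frac13\ZZ$. It suffices to show that this homomorphism is non-zero. Remove balls around the three fixed points of $Z_1$ from $\CP^2$ and divide by $Z_1$. The quotient and its covering both have signature $1$, and the boundary consists of three copies of $L_1$. Hence $3\rh_{Z_1}(L_1)=\frac13-1$, so $\rh_{Z_1}(L_1)=-\frac29$.
\end{proof}

\subsection{Marked groups}
For an epimorphism $\psi\colon\Gamma\to\ZZ/3$ we write $\Gamma'=\ker\psi$. We let $\maC$ be the set of $\Gamma'$-conjugacy classes of subgroups of order three of $\Gamma'$. The group $\Gamma/\Gamma'$ acts on $\maC$ by conjugation.

\begin{definition}
A \emph{marking of rank $m$} of a group $\Gamma$ consists of an epimorphism $\psi\colon\Gamma\to\ZZ/3$, classes $\kappa_1,\dots,\kappa_m\in H^3(\Gamma;\FF_3)$ and a partition $\maC=\maC_1\sqcup\dots\sqcup\maC_m$ with the following properties.
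\begin{enumerate}[(M1)]
\item Every finite subgroup of $\Gamma$ is an elementary abelian $3$-group and lies in $\Gamma'$.
\item The group $\Gamma/\Gamma'$ preserves each $\maC_i$ and acts freely on it. The class $\kappa_i$ vanishes on the subgroups that belong to $\maC_k$ with $k\neq i$.
\item For every choice of $c_1\in\maC_1,\dots,c_m\in\maC_m$ there is a homomorphism $q\colon\Gamma'\to\Lambda$ to some group $\Lambda$ that kills the subgroups in $c_1,\dots,c_m$ and no other subgroup of order three.
\end{enumerate}
\end{definition}
For example, a torsion-free group with an epimorphism to $\ZZ/3$ is marked of rank zero.

\begin{lemma}\label{lem:marked}
The reduction of $\phi_B$ modulo three and the class $\kappa_B$ define a marking of rank one of $G$. Markings of ranks $m_1$ and $m_2$ of groups $\Gamma_1$ and $\Gamma_2$ induce a marking of rank $m_1+m_2$ of $\Gamma_1*\Gamma_2$.
\end{lemma}
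\begin{proof}
The group $G'$ is the fundamental group of a graph of groups over a connected threefold covering of the graph of $G$. This graph has no loops and has twelve edges, which are freely permuted by $G/G'$. At each vertex the four edge groups are the four subgroups of order three of the vertex group $E$. Every finite subgroup of $G$ lies in $G'$ and is $G'$-conjugate into a vertex group. This proves (M1), and it shows that every subgroup of order three is $G'$-conjugate to an edge group.

Given an edge, divide its group and the two adjacent vertex groups by this edge group. All other edge groups still inject into their vertex groups, so we obtain a new graph of groups. The homomorphism from $G'$ to its fundamental group kills the chosen edge group and no other one. Thus $\maC$ is the set of edges, and (M2) and (M3) follow.

On $\Gamma_1*\Gamma_2$ we let $\psi$ be given by the two epimorphisms, and we pull back the classes $\kappa_i$ by the retractions onto the factors. Since $\psi$ is onto on both factors, its kernel is $\Gamma_1'*\Gamma_2'*F_2$ with $F_2$ free of rank two. Every non-trivial finite subgroup is conjugate in this kernel into exactly one $\Gamma_k'$, uniquely up to conjugation in $\Gamma_k'$. This gives (M1) and (M2). For (M3) take $q_1*q_2$ and kill $F_2$.
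\end{proof}

\begin{definition}
For a $4$-manifold $X$, let $\mu(X)\in\{0,1,\dots,\infty\}$ be the supremum of all $m\geq1$ for which there are a marked group $\Gamma$ of rank $m$ and a map $f\colon X\to B\Gamma$ such that $f^*\psi$ lifts to $H^1(X;\ZZ)$ and
\[
\langle f^*(\psi\cup\kappa_i),[X]\rangle\neq0\qquad\text{for }i=1,\dots,m.
\]
If there is no such $m$, we put $\mu(X)=0$.
\end{definition}
Clearly $\mu$ is a homotopy invariant. The collapse map $X\#X'\to X\vee X'$ and Lemma~\ref{lem:marked} give
\begin{equation}\label{eq:mu}
\mu(X\#X')\geq\mu(X)+\mu(X').
\end{equation}

\subsection{From minimal hypersurfaces to the Euler characteristic}

\begin{theorem}\label{thm:obstruction}
If a $4$-manifold $X$ admits a psc metric, then $\mu(X)\leq54\,\beta(X)$.
\end{theorem}

\begin{proof}
Since $\beta(X)\geq b_2(X)\geq0$, we may assume that $\Gamma$, $m\geq1$ and $f$ are given as in the definition of $\mu$. Let $\phi\in H^1(X;\ZZ)$ lift $f^*\psi\neq0$, and let $Y$ be a hypersurface dual to $\phi$ as in Theorem~\ref{thm:minimal}. Represent $\phi$ by a map $u\colon X\to\RR/\ZZ$ with regular level set $u^{-1}(0)=Y$.

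Let $\hat X$ be the connected threefold covering of $X$ given by $f^*\psi$. There are lifts $\hat f\colon\hat X\to B\Gamma'$ and $\hat u\colon\hat X\to\RR/3\ZZ$. Put $W=\hat u^{-1}([0,1])$ and $Y_k=\hat u^{-1}(k)$. Then $Y_0$ and $Y_1$ are copies of $Y$ that differ by a deck transformation. With suitable orientations, $\partial W=Y_1\sqcup(-Y_0)$.

Decompose the components of $Y$ into spherical space forms and copies of $S^1\times S^2$, and let $S$ be a spherical summand of $Y_k$. By (M1), the image of $\pi_1S$ in $\Gamma'$ is an elementary abelian $3$-group. It is therefore a quotient of a Sylow $3$-subgroup of $\pi_1S$. Such a subgroup is cyclic, since it acts freely on $S^3$. So the image is either trivial or a group $Z(S)$ of order three, which is well defined up to conjugation in $\Gamma'$. For $c\in\maC$ and $k\in\{0,1\}$ define
\[
n_k(c)=\sum_{S\text{ in }Y_k,\ Z(S)\in c}9\rh_{Z(S)}(S).
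\]
These are integers by Lemma~\ref{lem:rho}, and almost all of them vanish. Moreover, $n_1(t\cdot c)=n_0(c)$ for a generator $t$ of $\Gamma/\Gamma'$.

For $Z\in c$ put $\kappa_i(c)=\langle\kappa_i,z_Z\rangle\in\FF_3$. By naturality of $z_Z$, this is well defined and constant on the orbits of $\Gamma/\Gamma'$. Summands $S^1\times S^2$ and spherical summands with trivial image contribute zero to $H_3(\Gamma)$. Hence Lemma~\ref{lem:rho} and (M2) give
\[
0\neq\pm\langle\phi\cup f^*\kappa_i,[X]\rangle=\langle\kappa_i,f_*[Y]\rangle=\sum_{c\in\maC_i}n_0(c)\,\kappa_i(c)\quad\text{in }\FF_3 .
\]
Every orbit has three elements. If $n_0$ were constant on each orbit in $\maC_i$, the right hand side would vanish. So $n_1-n_0$ is not identically zero on some orbit in $\maC_i$. As its sum over this orbit is zero, there is a class $c_i\in\maC_i$ with $n_1(c_i)-n_0(c_i)\geq1$.

Let $q\colon\Gamma'\to\Lambda$ be provided by (M3) for $c_1,\dots,c_m$. By (L2), a spherical summand contributes equally to $\rh_{\Gamma'}(Y_k)$ and to $\rh_\Lambda(Y_k)$, unless $Z(S)$ belongs to one of the $c_i$. In that case it contributes zero to $\rh_\Lambda(Y_k)$. Thus
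\[
9\bigl(\rh_{\Gamma'}(Y_k)-\rh_\Lambda(Y_k)\bigr)=\sum_{i=1}^m n_k(c_i).
\]
Now apply (L1) to $W$ for both groups and subtract. Together with Lemma~\ref{lem:bound} we obtain
\[
m\leq\sum_{i=1}^m\bigl(n_1(c_i)-n_0(c_i)\bigr)=9\bigl(\sign^{(2)}_{\Gamma'}(W)-\sign^{(2)}_\Lambda(W)\bigr)\leq54\,\beta(X).\qedhere
\]
\end{proof}

\section{Small manifolds with a large obstruction}\label{sec:examples}
The connected sum of $m$ copies of $B$ admits a psc metric and has $\mu\geq m$. In this section we enlarge its fundamental group until the same bordism class is represented by a manifold whose size does not depend on $m$.

\subsection{Extending markings}

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a marked group and $U$ a torsion-free group. For $k=1,\dots,l$ let $D_k\subset U$ be a subgroup, and let $p_k,p_k'\colon D_k\to\Gamma$ be homomorphisms with $p_k^*\psi=p_k'^*\psi$ and $p_k^*\kappa_i=p_k'^*\kappa_i$ for all $i$. Then the HNN extension
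\[
\hat\Gamma=\bigl\langle U\times\Gamma,\ s_1,\dots,s_l\bigm| s_k\,(x,p_k(x))\,s_k^{-1}=(x,p_k'(x))\text{ for }x\in D_k\bigr\rangle
\]
has a marking of the same rank whose epimorphism and cohomology classes restrict to the given ones on $\Gamma=1\times\Gamma$.
\end{lemma}

\begin{proof}
Extend $\psi$ by zero on $U$ and on the $s_k$. The pullback of $\kappa_i$ to $U\times\Gamma$ extends to $\hat\Gamma$ by the Mayer--Vietoris sequence
\[
H^3(\hat\Gamma;\FF_3)\longrightarrow H^3(U\times\Gamma;\FF_3)\longrightarrow\bigoplus_kH^3(D_k;\FF_3).
\]
Since $\psi$ is onto on $\Gamma$, the kernel $\hat\Gamma'$ acts transitively on the vertices of the Bass--Serre tree of $\hat\Gamma$. The stabilizer of the base vertex in $\hat\Gamma'$ is $U\times\Gamma'$. The stabilizers of the adjacent edges meet $1\times\Gamma'$ trivially, because the graphs of $p_k$ and $p_k'$ meet the normal subgroup $1\times\Gamma$ trivially. Moreover, all edge stabilizers in $\hat\Gamma$ are torsion-free.

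A non-trivial finite subgroup of $\hat\Gamma$ therefore fixes exactly one vertex. So it is $\hat\Gamma'$-conjugate into $U\times\Gamma$, and hence into $1\times\Gamma$. Two non-trivial finite subgroups of $\Gamma$ that are conjugate in $\hat\Gamma'$ are conjugate in $U\times\Gamma'$, and hence in $\Gamma'$. Thus $\maC$ is unchanged, and (M1) and (M2) hold.

Finally, let $q\colon\Gamma'\to\Lambda$ be as in (M3). The action on the tree exhibits $\hat\Gamma'$ as an HNN extension of $U\times\Gamma'$ along subgroups on which $\mathrm{id}\times q$ is injective. Let $\hat\Lambda$ be the HNN extension of $U\times\Lambda$ along their images. Then $\Lambda\subset\hat\Lambda$, and $q$ extends to a homomorphism $\hat\Gamma'\to\hat\Lambda$. This proves (M3).
\end{proof}

\subsection{Construction of the groups}
Fix an aspherical homology $3$-sphere $\Sigma$, for instance the Brieskorn sphere $\Sigma(2,3,7)$. Its fundamental group $\Pi$ is torsion-free. Let $\phi_\Sigma\in H^1(S^1;\ZZ)$ and $\kappa_\Sigma\in H^3(\Sigma;\ZZ)$ be the orientation classes, regarded as classes on $S^1\times\Sigma=B(\ZZ\times\Pi)$. We use the same symbols for their reductions modulo three.

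\begin{lemma}\label{lem:common}
There are finitely presented torsion-free groups $D\subset U_1$ with $U_1$ acyclic, a class $\delta\in H_4(D)$, and homomorphisms $p\colon D\to G$ and $p'\colon D\to\ZZ\times\Pi$ such that
\[
p_*\delta=[B],\qquad p'_*\delta=[S^1\times\Sigma],\qquad p^*\phi_B=p'^*\phi_\Sigma,\qquad p^*\kappa_B=p'^*\kappa_\Sigma .
\]
\end{lemma}
\begin{proof}
As $H^4(B;\ZZ)$ is torsion-free, the pullback of $\kappa_B$ to $B$ lifts to a class $\tilde\kappa\in H^3(B;\ZZ)$. Since $\phi_B$ is onto and \eqref{eq:kappaB} holds, we can achieve $\langle\phi_B\cup\tilde\kappa,[B]\rangle=1$ in $\ZZ$ by adding three times an integral class. Let $\gamma\subset B$ be an embedded circle dual to $\tilde\kappa$. Replace a tubular neighborhood $\gamma\times D^3$ by $\gamma\times\Sigma^\circ$, where $\Sigma^\circ$ is the complement of a disc in $\Sigma$, and call the result $J$.

A degree one map $\Sigma^\circ\to D^3$ that is the identity on the boundary induces a degree one map $a\colon J\to B$. Let $v\colon J\to\Sigma^\circ/\partial\Sigma^\circ\cong\Sigma$ be the projection on $\gamma\times\Sigma^\circ$ and constant elsewhere. For the appropriate orientation we have $v^*\kappa_\Sigma=a^*\tilde\kappa$. If $u\colon B\to S^1$ represents $\phi_B$, then $(u\circ a,v)\colon J\to S^1\times\Sigma$ has degree $\langle\phi_B\cup\tilde\kappa,[B]\rangle=1$. Now apply Theorem~\ref{thm:KT} to $J$, and let $\delta$ correspond to $[J]$.
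\end{proof}

\begin{proposition}\label{prop:groups}
There are numbers $d_0$ and $r_0$ with the following property. For every $m\geq1$ there are a group $\pi$ with a presentation by $d_0$ generators and $r_0$ relators, a homomorphism from $\pi$ to a marked group of rank $m$, and maps $f_1,\dots,f_m\colon B\to B\pi$ and $f_0\colon S^1\times\Sigma\to B\pi$ such that:
\begin{enumerate}[\rm(1)]
\item the pullback of $\psi$ lifts to $H^1(\pi;\ZZ)$;
\item $f_{0*}[S^1\times\Sigma]=\sum_{k=1}^m f_{k*}[B]$ in $H_4(\pi)$;
\item the pullback of each $\psi\cup\kappa_i$ takes the value $1$ on this class.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the homology relation.} Let $G_1,\dots,G_m$ be copies of $G$, and put
\[
\Gamma_0=G_1*\dots*G_m*(\ZZ\times\Pi^m).
\]
Let $\phi\colon\Gamma_0\to\ZZ$ be $\phi_B$ on each $G_k$ and the projection on the last factor. By Lemma~\ref{lem:marked}, $\Gamma_0$ has a marking of rank $m$ with $\psi=\phi\bmod3$. We add to $\kappa_i$ the pullback of $\kappa_\Sigma$ from the $i$-th factor $\Pi$. This does not change its restrictions to finite subgroups, so we still have a marking. If $[B_k]\in H_4(\Gamma_0)$ is the class of $B$ coming from $G_k$, then $\psi\cup\kappa_i$ takes the value $1$ on $[B_i]$ and vanishes on all other $[B_k]$.

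Let $p_k\colon D\to G_k$ be the homomorphism $p$ of Lemma~\ref{lem:common}. Let $p_k'\colon D\to\ZZ\times\Pi^m$ be $p'$ followed by the inclusion that uses the $k$-th factor $\Pi$. Then $p_k$ and $p_k'$ induce the same pullbacks of $\phi$ and of every $\kappa_i$. Lemma~\ref{lem:extend} with $U=U_1$ yields a finitely presented marked group $\Gamma_1\supset\Gamma_0$, and $\phi$ extends to $\Gamma_1$ by zero on $U_1$ and on the stable letters.

As $U_1$ is acyclic, the projection $U_1\times\Gamma_0\to\Gamma_0$ is a homology isomorphism. So the graphs of $p_k$ and $p_k'$ send $\delta$ to $[B_k]$ and to $[S^1\times\Sigma_k]$, where $\Sigma_k$ refers to the $k$-th factor $\Pi$. The two graph homomorphisms are conjugate in $\Gamma_1$, hence these classes agree in $H_4(\Gamma_1)$. Since $\Sigma$ is a homology sphere, the K\"unneth formula shows that the diagonal $\Delta\colon\Pi\to\Pi^m$ satisfies $\Delta_*[\Sigma]=\sum_k[\Sigma_k]$. Therefore
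\begin{equation}\label{eq:relation}
(\mathrm{id}\times\Delta)_*[S^1\times\Sigma]=\sum_{k=1}^m[B_k]\quad\text{in }H_4(\Gamma_1).
\end{equation}

\emph{Step 2: few generators.} Choose generators $t,x_1,\dots,x_l$ of $\Gamma_1$ with $\psi(x_k)=0$ for all $k$. Let $U_2$ be the free group on $y$ and $z$. The elements $w_k=z^kyz^{-k}$, $1\leq k\leq l$, freely generate a subgroup. We apply Lemma~\ref{lem:extend} to this subgroup, with the trivial homomorphism and the homomorphism $w_k\mapsto x_k$. The hypotheses hold because $H^3$ of a free group vanishes. We obtain a finitely presented marked group $\Gamma_2\supset\Gamma_1$ with one stable letter $s$. In it $x_k=w_k^{-1}sw_ks^{-1}$, so $\Gamma_2$ is generated by $t,y,z,s$.

\emph{Step 3: few relators.} Write $\Gamma_2=F/R$ with $F$ free of rank four. The preimage $F'\supset R$ of $\Gamma_2'$ is free of rank ten. The amalgam $D_3=F'*_RF'$ is recursively presented and torsion-free. By the Mayer--Vietoris sequence $H^3(D_3;\FF_3)=0$, as $F'$ and $R$ are free. Embed $D_3$ into the group $U_3$ of Theorem~\ref{thm:higman}, which does not depend on $m$. Let $\sigma\colon D_3\to\Gamma_2'$ be the quotient map on the first copy of $F'$ and trivial on the second. Lemma~\ref{lem:extend}, applied to the trivial homomorphism and $\sigma$, gives a marked group $\Gamma_3\supset\Gamma_2$ with one stable letter $s'$.

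For $w\in F'$ let $w^{(1)},w^{(2)}\in U_3$ be its two copies. The group $\Gamma_3$ is generated by $s'$ and by generators of $U_3$ and of $F$. Defining relations are those of $U_3$, the commutation of the generators of $U_3$ with those of $F$, the twenty relations
\begin{equation}\label{eq:rope}
s'w^{(1)}s'^{-1}=w^{(1)}w,\qquad s'w^{(2)}s'^{-1}=w^{(2)}
\end{equation}
for $w$ in a basis of $F'$, and finally $w=1$ for $w\in R$. The last family is redundant. Indeed, the commutation relations make both sides in \eqref{eq:rope} multiplicative in $w$, so \eqref{eq:rope} follows for all $w\in F'$. For $w\in R$ we have $w^{(1)}=w^{(2)}$ in $U_3$, and then \eqref{eq:rope} gives $w=1$. Hence $\Gamma_3$ has a presentation whose numbers of generators and relators do not depend on $m$.

\emph{Step 4: the integral lift.} Put
\[
\pi=\{(\gamma,n)\in\Gamma_3\times\ZZ\mid\psi(\gamma)=n\bmod3\}.
\]
This group has index three in $\Gamma_3\times\ZZ$. By the Reidemeister--Schreier method it also has a presentation of a size independent of $m$. We map it to $\Gamma_3$ by the first projection, and the second projection gives (1). The inclusion $\Gamma_1\to\Gamma_3$ lifts to $\pi$ by $\gamma\mapsto(\gamma,\phi(\gamma))$. This lift defines the maps $f_0,\dots,f_m$. Now (2) follows from \eqref{eq:relation}, and (3) from the values of $\psi\cup\kappa_i$ found in Step~1.
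\end{proof}

\subsection{Construction of the manifolds}

\begin{proposition}\label{prop:manifolds}
There is a number $\beta_0$ such that for every $m\geq1$ there is a $4$-manifold $A$ with $\beta(A)\leq\beta_0$ and $\mu(A)\geq m$, for which $A\#k(S^2\times S^2)$ admits a psc metric for some $k$.
\end{proposition}

\begin{proof}
Let $\pi$ be as in Proposition~\ref{prop:groups}, and let $X$ be any $4$-manifold with a map to $B\pi$. Form the connected sum with $d_0$ copies of $S^1\times S^3$, and map their circles to the generators of $\pi$. The resulting epimorphism onto $\pi$ has a kernel that is normally generated by $r_0+d(\pi_1X)$ elements: the relators of $\pi$, and elements that express generators of $\pi_1X$ in those of $\pi$. Surgery on circles representing these elements produces a manifold $X^+$ with fundamental group $\pi$ that is bordant to $X$ over $B\pi$. Since
\[
\chi(X^+)=\chi(X)-2d_0+2r_0+2d(\pi_1X),
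\]
we have $\beta(X^+)\leq\beta(X)+2r_0$. All surgeries have codimension at least three, so $X^+$ admits a psc metric if $X$ does.

Using $f_0$ and $f_1,\dots,f_m$, respectively, we define
\[
A=(S^1\times\Sigma)^+\#\CP^2,\qquad A'=(B\#\cdots\#B)^+\#\CP^2
\]
with $m$ copies of $B$. Then $\beta(A)\leq\beta_0:=\beta(S^1\times\Sigma)+2r_0+1$, and $\mu(A)\geq m$ by Proposition~\ref{prop:groups}. The manifolds $A$ and $A'$ have non-spin universal coverings, signature one, and the same class in $H_4(\pi)$. By Theorem~\ref{thm:kreck}, $A\#k(S^2\times S^2)\cong A'\#k'(S^2\times S^2)$ for some $k,k'$. The latter manifold admits a psc metric, since $B$, $\CP^2$ and $S^2\times S^2$ do.
\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:main}
There are infinitely many pairwise homotopy inequivalent closed connected oriented $4$-manifolds $M$ with the following two properties.
\begin{enumerate}[\rm(1)]
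\item The components $C_+$ and $C_-$ of $\Decstr(M)$ coincide.
\item No closed manifold homotopy equivalent to $M$ admits a metric of non-negative scalar curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$ and $k\geq1$ from Proposition~\ref{prop:manifolds} with $m=54\beta_0+1$, and put $N=\#^k(S^2\times S^2)$. For $r>108k$ let $M$ be the connected sum of $N$ with $r$ copies of $A$. Since $N$ and $N\#A$ admit psc metrics, (1) follows from Proposition~\ref{prop:path}. By \eqref{eq:mu} and \eqref{eq:beta},
\[
\mu(M)\geq r(54\beta_0+1)>54(r\beta_0+2k)\geq54\,\beta(M).
\]
By Theorem~\ref{thm:obstruction}, a closed manifold $X\simeq M$ has no psc metric. A metric of non-negative scalar curvature on $X$ would therefore be Ricci-flat \cite{KW}, and $\pi_1X$ would be virtually abelian \cite{CGr}. But $\pi_1X$ is a free product of $r\geq2$ infinite groups. This proves (2). Different values of $r$ are distinguished by the first Betti number, as $b_1(A)>0$.
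\end{proof}

\begin{corollary}
For these manifolds, the inclusion of the CMC data into $\Dec(M)$ is not injective on path components. The same holds for $\Decstr(M)$, and for the map from the suspension of $\Psc(M)$ to $\Decstr(M)$ in \cite{G1,AG}.
\end{corollary}
\begin{proof}
If $(g,K)\in\Dec(M)$ and $\tr K=0$, then $\scal^g=2\rho+|K|^2\geq0$, which is impossible. So the sign of $\tr K$ is locally constant on the CMC data, and it separates $(g,\tau g)$ from $(g,-\tau g)$. These two pairs are joined in $\Decstr(M)$. They are also the images of the two points of the suspension of $\Psc(M)=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:stab}
For every $l$ there is a $4$-manifold $A$ with $\beta(A)\leq\beta_0$ such that $A\#k(S^2\times S^2)$ admits a psc metric for large $k$, but is not homotopy equivalent to a closed psc manifold for any $k\leq l$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:manifolds} with $m>54(\beta_0+2l)$, and use \eqref{eq:mu}, \eqref{eq:beta} and Theorem~\ref{thm:obstruction}.
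\end{proof}

\section{Seiberg--Witten invariants and the components of \texorpdfstring{$\Decstr(M)$}{the space of initial data}}\label{sec:SW}
In this section $M$ is a $4$-manifold with $b^+(M)\geq2$ and with a $\mathrm{spin}^c$ structure whose Seiberg--Witten invariant is non-zero. We only use the following consequence \cite{Wi,Mo}. For every metric and every self-dual $2$-form $\eta$, the equations
\begin{equation}\label{eq:SW}
D_a\Psi=0,\qquad F_a^+=Q(\Psi)+i\eta
\end{equation}
have a solution $(a,\Psi)$. Here $Q$ is the usual quadratic map, with $\langle Q(\Psi)\cdot\Psi,\Psi\rangle=\frac12|\Psi|^4$.

For an open subset or a compact submanifold $O\subset M$ of codimension zero, let $b^+(O)$ be the maximal dimension of a subspace of $H_2(O;\RR)$ on which the intersection form is positive definite. This number is monotone under inclusions and additive under disjoint unions of open sets. Our aim is to attach to each element of $\Decstr(M)$ a contracting region, and to show that $b^+$ of this region is constant along paths.

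\subsection{Regions of spectrally positive scalar curvature}
We call a metric \emph{$c$-positive} on an open set $O$ if
\[
\int\bigl(2|du|^2+\scal\,u^2\bigr)\geq c\int u^2\qquad\text{for all }u\in C_c^\infty(O).
\]
The inequality then also holds for Lipschitz functions that vanish outside $O$.

\begin{proposition}\label{prop:split}
Let $M=P\cup_YM_0$ be split along a closed hypersurface $Y$, possibly empty or disconnected. Let $c,\ell>0$ satisfy $c\ell^2\geq20$. Suppose that $M$ has a metric that is a product on a bicollar $Y\times[-\ell,\ell]$ and is $c$-positive on $P\cup(Y\times(-\ell,\ell))$. Then $b^+(M_0)=b^+(M)$.
\end{proposition}

\begin{proof}
Let $g_T$ be the metric obtained by inserting a cylinder $Y\times[0,T]$ between $M_0$ and $P$. We first show that $g_T$ is $c/2$-positive on $M\setminus M_0$. Testing the hypothesis with functions $v(y)\cos(\pi s/2\ell)$ shows that $Y\times\RR$ is $(c-\pi^2/2\ell^2)$-positive. Let $\vartheta$ vanish on the inserted cylinder, grow linearly to $\pi/2$ along the half of the bicollar that lies in $P$, and equal $\pi/2$ on the rest of $P$. Then $u\cos\vartheta$ is supported in a cylinder, $u\sin\vartheta$ is supported in $P$, and
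\[
|du|^2=|d(u\cos\vartheta)|^2+|d(u\sin\vartheta)|^2-|d\vartheta|^2u^2 .
\]
Hence $g_T$ is $(c-\pi^2/\ell^2)$-positive on $M\setminus M_0$, and the claim follows.

Below, $C$ denotes constants that are independent of $T$. The metrics $g_T$ have uniformly bounded geometry. So harmonic forms of $L^2$-norm one are uniformly bounded together with their derivatives. The space of self-dual $L^2$-harmonic $2$-forms on $\hat M_0=M_0\cup(Y\times[0,\infty))$ has dimension $b^+(M_0)$, see \cite[Prop.~4.9]{APS}.

Assume that $b^+(M_0)<b^+(M)$. For a suitable sequence $T_k\to\infty$, orthonormal bases of the self-dual harmonic forms of $g_{T_k}$ converge locally uniformly on $\hat M_0$ to self-dual $L^2$-harmonic forms. The limits are linearly dependent. We thus find self-dual harmonic forms $\omega_k$ with $\|\omega_k\|_{L^2}=1$ and $|\omega_k|\leq C$ that converge to zero locally uniformly on $\hat M_0$.

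For $\lambda\in(0,1]$ let $(a_k^\pm,\Psi_k^\pm)$ solve \eqref{eq:SW} for $g_{T_k}$ and $\eta=\pm\lambda\omega_k$. Each of these solutions $(a,\Psi)$ satisfies the Weitzenb\"ock identity
\[
0=\nabla_a^*\nabla_a\Psi+\tfrac14\scal\,\Psi+\tfrac12Q(\Psi)\cdot\Psi+\tfrac i2\,\eta\cdot\Psi ,
\]
and the maximum principle gives $|\Psi|\leq C$. For $R\leq T_k$ let $\xi$ vanish on $M_0$, grow linearly to $1$ along $Y\times[0,R]$, and equal $1$ elsewhere. We pair the identity with $\xi^2\Psi$. Using $c/2$-positivity and Kato's inequality, we get
\[
\frac c8\int|\xi\Psi|^2\leq\int\Bigl(|\nabla_a(\xi\Psi)|^2+\tfrac14\scal\,|\xi\Psi|^2\Bigr)\leq\int|d\xi|^2|\Psi|^2+C\lambda\int|\xi\Psi|^2 .
\]
Fix $\lambda$ so small that $C\lambda\leq c/16$. Then $\int|\xi\Psi|^2\leq C/R$. Since $\omega_k\to0$ uniformly on $M_0\cup(Y\times[0,R])$, it follows that $\limsup_k\int|\Psi_k^\pm|^2|\omega_k|\leq C/R$ for every $R$. So these integrals tend to zero.

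On the other hand, $F_{a_k^+}-F_{a_k^-}$ is exact and thus $L^2$-orthogonal to $i\omega_k$. By \eqref{eq:SW},
\[
2\lambda=\Bigl|\int\bigl\langle Q(\Psi_k^+)-Q(\Psi_k^-),i\omega_k\bigr\rangle\Bigr|\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\subsection{From initial data sets to long necks}
Let $(g,K)$ run through a path $(g_t,K_t)_{t\in[0,1]}$ in $\Decstr(M)$. We extend the data to $(M\times\RR,g+ds^2)$ by pullback. For $f\in C^\infty(M)$, we identify $M$ with the graph of $f$, whose induced metric is $\bar g=g+df^2$. Let $\nu$ be the upward unit normal, and put $w=\langle\nu,\partial_s\rangle>0$. Let $\Theta$ be the sum of the mean curvature $\dv\nu$ and of the trace of $K$ over the graph. The regularized Jang equation is
\begin{equation}\label{eq:jang}
\Theta=-\ep f,\qquad 0<\ep\leq1 .
\end{equation}
We use the following known facts, see \cite{SY2}, \cite[Sec.~2 and App.~A]{Ei} and the survey \cite{AEM}.
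\begin{enumerate}[(J1)]
\item Equation~\eqref{eq:jang} has a unique smooth solution $f=f_{t,\ep}$, and $h_{t,\ep}:=\ep f_{t,\ep}$ is bounded uniformly in $t$ and $\ep$. On a closed manifold this follows from the maximum principle for $f$ and $|df|$ and the continuity method. The linearization is invertible, so $f_{t,\ep}$ depends continuously on $t$.
\item The second fundamental form of the graph and all its derivatives are bounded uniformly in $t$ and $\ep$. Indeed, graphs of bounded mean curvature are almost minimizing boundaries. In our dimension this gives uniform local $C^{1,\alpha}$-bounds, and Schauder theory applies to \eqref{eq:jang}. In particular, the metrics $\bar g$ have uniformly bounded geometry.
\item The variation of $\Theta$ in the direction $w\nu$ is $Lw$, where
\[
\frac{Lw}{w}=\dv_{\bar g}\mathcal Z-|\mathcal Z|^2+\tfrac12\scal^{\bar g}-\rho-j(\nu)-\tfrac12|\mathrm{II}+K|^2-\tfrac12\Theta^2+\Theta\tr K
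\]
for a vector field $\mathcal Z$ on the graph, see \cite[Sec.~2.2]{AEM}. Here $\mathrm{II}$ is the second fundamental form of the graph.
\end{enumerate}

\begin{lemma}\label{lem:jang}
There are $\delta,\ep>0$ such that $h_t=h_{t,\ep}$ satisfies
\[
b^+(\{h_t>\delta\})=b^+(\{h_t>-\delta\})\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Choose $c,\delta>0$ with $\rho-|j|\geq2c$ and $2\delta|\tr K|\leq c$ for all $t$, and choose $\ell\geq1$ with $c\ell^2\geq20$. Write $h=h_{t,\ep}$. Vertical translation does not change $\Theta$, and $\partial_s=w\nu+\bar\nabla f$ along the graph. Hence $Lw=-\langle\bar\nabla f,\bar\nabla\Theta\rangle=\ep|\bar\nabla f|^2\geq0$. By (J3),
\[
\dv_{\bar g}\mathcal Z-|\mathcal Z|^2+\tfrac12\scal^{\bar g}\geq\rho-|j|-|h|\,|\tr K|\geq c\qquad\text{on }\{|h|<2\delta\}.
\]
As $\int(\dv_{\bar g}\mathcal Z-|\mathcal Z|^2)u^2\leq\int|du|^2$, the metric $\bar g$ is $2c$-positive on $\{|h|<2\delta\}$.

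Next we find almost cylindrical regions. We have $\int w\,d\vol_{\bar g}=\vol(M,g)$. For small $\ep$, the interval $(\delta/\ep,2\delta/\ep)$ contains at least $\delta/(7\ell\ep)$ disjoint closed intervals of length $6\ell$. For one of them, with midpoint $s_+$, the integral of $w$ over $\{|f-s_+|\leq3\ell\}$ is $O(\ep)$. In the same way we choose $s_-$ in $(-2\delta/\ep,-\delta/\ep)$. By (J2), all derivatives of $w$ are uniformly bounded. By interpolation, $w$ and all its derivatives tend to zero on the two slabs $\{|f-s_\pm|\leq2\ell\}$ as $\ep\to0$, uniformly in $t$.

Now $|df|_{\bar g}^2=1-w^2$ and $\bar\nabla^2f=-w\,\mathrm{II}$. So the flow of $\bar\nabla f/|\bar\nabla f|^2$ identifies each slab with $f^{-1}(s_\pm)\times[-2\ell,2\ell]$, which may be empty, and $\bar g$ differs from the product metric by $o(1)$ in $C^2$. Using a cut-off function, we change $\bar g$ by $o(1)$ in $C^2$ so that it becomes a product on $\{|f-s_\pm|\leq\ell\}$. Since $\scal^{\bar g}$ is uniformly bounded, the new metric is $c$-positive on $\{|h|<2\delta\}$ if $\ep$ is small, again uniformly in $t$.

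Proposition~\ref{prop:split} applies with $P=\{s_-\leq f\leq s_+\}$. As $M_0\subset\{|h|>\delta\}$, we obtain
\[
b^+(\{h>\delta\})+b^+(\{h<-\delta\})=b^+(M)\geq b^+(\{h>-\delta\})+b^+(\{h<-\delta\}).
\]
The lemma follows by monotonicity of $b^+$.
\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:SW}
Let $M$ be a closed connected oriented $4$-manifold with $b^+(M)\geq2$ and a non-zero Seiberg--Witten invariant. Then $C_+$ and $C_-$ are different path components of $\Decstr(M)$.
\end{theorem}

\begin{proof}
Suppose that a path in $\Decstr(M)$ leads from $(g,-\tau g)$ to $(g,\tau g)$, where $\tau>0$ is constant. Take $\delta$ and $h_t$ from Lemma~\ref{lem:jang}. If $t'$ is close to $t$, then $|h_{t'}-h_t|<\delta$ by (J1), and so
\[
\{h_t>\delta\}\subset\{h_{t'}>0\}\subset\{h_t>-\delta\}.
\]
By Lemma~\ref{lem:jang}, the function $t\mapsto b^+(\{h_t>0\})$ is locally constant. At the endpoints the solutions of \eqref{eq:jang} are constant, with $h_0=4\tau$ and $h_1=-4\tau$. Thus the function takes both values $b^+(M)$ and $0$, a contradiction.
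\end{proof}

By \cite{Ta}, the theorem applies to all symplectic $4$-manifolds with $b^+\geq2$.

\begin{corollary}
The manifolds $K3\#\overline{\CP}{}^2$ and $3\CP^2\#20\overline{\CP}{}^2$ are homeomorphic. The first one has $C_+\neq C_-$, and the second one has $C_+=C_-$.
\end{corollary}
\begin{proof}
They are homeomorphic by \cite{Fr}. The first one is symplectic with $b^+=3$, and the second one admits a psc metric.
\end{proof}
The first manifold is simply connected and not spin, so neither the $\alpha$-index nor enlargeability applies to it.

\section{Application to general relativity}\label{sec:GR}
Let $\overline M\cong M\times\RR$ be a globally hyperbolic spacetime whose spacelike Cauchy hypersurfaces $M\times\{t\}$ are closed $4$-manifolds.

Suppose first that $M$ is one of the manifolds of Theorem~\ref{thm:main} and that $\overline M$ satisfies DEC. Then a slice with $\tr K>0$ cannot lie in the past of a slice with $\tr K<0$. Otherwise Gerhardt's theorem \cite{Ge} would give a maximal Cauchy hypersurface between them, and this hypersurface would have non-negative scalar curvature. So there is no evolution from a big bang to a big crunch. Since $C_+=C_-$, no invariant of the path components of $\Decstr(M)$ or $\Dec(M)$ can detect this fact. The method of \cite{AG} and the maximal hypersurface method therefore do not give the same obstructions.

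Suppose now that $M$ is as in Theorem~\ref{thm:SW} and that all slices strictly satisfy DEC. An element of $\Decstr(M)$ with $\tr K>0$ lies in $C_+$: first add a large positive multiple of $g$ to $K$, and then scale the original summand $K$ to zero. Likewise, data with $\tr K<0$ lie in $C_-$. Hence the foliation cannot contain both kinds of slices, in either order. In particular, a bounce from contraction to expansion is excluded, and this is a case that Gerhardt's theorem does not cover.

\subsection*{Concluding remark}
The path in Theorem~\ref{thm:main} is a path of initial data sets. We do not claim that it is induced by a foliation of a DEC spacetime, and we do not know whether such a spacetime can bounce on a manifold without psc metrics. Theorem~\ref{thm:SW} is proved only for the strict version of DEC. Finally, our obstruction needs an infinite fundamental group with torsion, and it remains open whether $C_+=C_-$ implies positive scalar curvature for simply connected $4$-manifolds.

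\end{document}
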